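# Hankel-total positivity of all orders for the Graham–Knuth–Patashnik recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokal conjectured that the row polynomials of the Graham–Knuth–Patashnik recurrence are coefficientwise Hankel-totally positive in seven indeterminates. This was known for minors of size two, and for minors of all sizes on special lower-dimensional families. We prove it for minors of all sizes, in all seven indeterminates, after the unimodular substitution $\alpha\to\alpha+2\beta$, $\alpha'\to\alpha'+\beta'+\gamma'$. The proof replaces totally positive production matrices by operators that preserve a cone spanned by Grothendieck polynomials. We also prove the numerical form of the conjecture without any substitution, on a sharp parameter region.

## 1. Introduction

The Graham–Knuth–Patashnik (GKP) recurrence [3, Problem 6.94] can be written as
$$T(n+1,k)=(\alpha n+\beta k+\gamma)\,T(n,k)+\bigl(\alpha' n+\beta'(k-1)+\gamma'\bigr)\,T(n,k-1),\tag{1}$$
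with $T(0,k)=\delta_{k0}$. Its row polynomials are $P_n(x)=\sum_kT(n,k)x^k$.

A sequence $(p_n)$ of real polynomials is *coefficientwise Hankel-totally positive* (Hankel-TP) if every minor of $(p_{i+j})_{i,j\ge0}$ has nonnegative coefficients. A sequence of real numbers is Hankel-TP if and only if it is a *Stieltjes moment sequence*, that is, the moment sequence of a positive measure on $[0,\infty)$ [7, §4.6].

The following conjecture motivated the continued fractions of Salas and Sokal.

**Conjecture** (Sokal; see [9, §6.2]). *The sequence $(P_n(x))$ is coefficientwise Hankel-TP in $x,\alpha,\beta,\gamma,\alpha',\beta',\gamma'$.*

This is the stronger of the two versions in [9]. The weaker one results from substituting $\gamma\to\gamma+\alpha$ and $\gamma'\to\gamma'+\alpha'+\beta'$.

### Previous results

- The conjecture has been checked by computer for the $8\times8$ Hankel matrix [9].
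- For real parameters, Liu and Wang [4] and Chen, Wang and Yang [1] proved positivity in $x$ of $2\times2$ minors under suitable inequalities.
- Salas [8] recently proved the weaker version for all $2\times2$ minors, in all seven indeterminates.
- For minors of all sizes, Salas and Sokal [9] treated several families with at most four free parameters. Branched continued fractions and totally positive production matrices give further special families [5, 6, 11].

As far as I know, positivity of all minors was not known on any open set of parameters, even numerically.

### New results

**Theorem 1.** *Let $a,a',\beta,\beta',c,c',r,x$ be indeterminates, and put*
$$\alpha=a+2\beta,\qquad \gamma=c+r\beta,\qquad \alpha'=a'+\beta'+c',\qquad \gamma'=c'+r\beta'.$$
*Then $(P_n(x))$ is coefficientwise Hankel-TP in these eight indeterminates.*

At $r=0$ the substitution is invertible over $\mathbb Z$. So **every Hankel minor of the general GKP recurrence is a polynomial with nonnegative coefficients in**
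$$x,\quad \alpha-2\beta,\quad\beta,\quad\gamma,\quad\alpha'-\beta'-\gamma',\quad\beta',\quad\gamma'.$$

On infinitely many hyperplanes, including $\alpha=0$ and $\beta=0$, a smaller shift suffices.

**Theorem 2.** *Put $\alpha'=a'+\beta'$.*

(a) *If $\alpha=p\beta$ for a fixed integer $p\ge0$, then $(P_n(x))$ is coefficientwise Hankel-TP in $x,\beta,\gamma,a',\beta',\gamma'$.*

(b) *If $\beta=0$, then $(P_n(x))$ is coefficientwise Hankel-TP in $x,\alpha,\gamma,a',\beta',\gamma'$.*

For example, the generalized Ward polynomials (family 8a of [9]) are the case $p=0$, $a'=0$, $\gamma'=\beta'$.

The third theorem settles the numerical form of the conjecture. It also allows negative $\beta$ and $\beta'$, so it covers recurrences of Eulerian type.

**Theorem 3.** *For real $\alpha,\beta,\alpha',\beta'$ the following are equivalent.*

1. *The numbers $\alpha,\ \alpha+\beta,\ \alpha',\ \alpha'+\beta'$ are nonnegative.*
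2. *For every $x\ge0$, the sequence $(P_n(x))$ is coefficientwise Hankel-TP in $\gamma,\gamma'$.*
3. *For all $x,\gamma,\gamma'\ge0$, the sequence $(P_n(x))$ is a Stieltjes moment sequence.*
4. *For all $x,\gamma,\gamma'\ge0$, we have $P_0P_2\ge P_1^2$.*

I do not prove coefficientwise positivity in all seven unshifted variables, and that statement remains open. Section 6 describes an obstruction to removing the shift by this method.

### Method

We write $P_n$ as the constant term of $D^n1$ for a first-order differential operator $D$. The production-matrix method would require $D$ to be totally positive. But $D$ contains factors such as $(1-z)^{-1-q}$, whose Toeplitz matrix has the minor $(q^3-q)/6$.

We show instead that the exterior powers of $D$ preserve a different family of cones. Up to a common factor, their generators are the symmetric Grothendieck polynomials; see Yeliussizov [10] for these polynomials and their Pieri rules. This choice was suggested by the theorem of Ferroni, Morales and Panova [2] that order polynomials of skew shapes have nonnegative coefficients. The proofs of Theorems 1 and 2 are self-contained.

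Theorem 3 combines a fixed-point argument with Zhu's cumulant lifting [12], for which we include a short proof.

## 2. A cone of alternating series

Let $R$ be a polynomial ring over $\mathbb R$, and let $R_+$ be the set of its elements with nonnegative coefficients. Fix $B\in R_+$ and put
$$\Theta=\{\theta\in R_+:\ B-\theta\in R_+\}.$$
In $R[[z]]$ define
$$\varphi_\theta=\frac{z}{1-\theta z},\qquad \sigma=\varphi_B,\qquad v=\frac1{1-Bz}=1+B\sigma .$$
These series satisfy
$$\varphi_\theta=z+\theta z\varphi_\theta,\qquad \sigma-\varphi_\theta=(B-\theta)\,\sigma\varphi_\theta.\tag{2}$$
Writing $\partial=d/dz$, we also have
$$z\,\partial(\sigma^iz^l)=\sigma^iz^l\,(i+l+iB\sigma).\tag{3}$$

Let $\mathcal A_m$ be the module of alternating series in $R[[z_1,\dots,z_m]]$, with $\mathcal A_0=R$. All limits are taken in the formal topology given by the degree in the $z_j$. For $f_0,\dots,f_{m-1}\in R[[z]]$ write
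$$f_0\wedge\dots\wedge f_{m-1}=\det\bigl(f_i(z_j)\bigr)\in\mathcal A_m .$$
Let $\Lambda_m$ be the set of integer sequences $\lambda$ with $0\le\lambda_0\le\dots\le\lambda_{m-1}$, and put
$$G_\lambda=\bigwedge_{i=0}^{m-1}\sigma^iz^{\lambda_i}.$$

The lowest-degree part of $G_\lambda$ is $\bigwedge_i z^{i+\lambda_i}$, and these alternants form a basis of the alternating polynomials. Hence every $\psi\in\mathcal A_m$ has a unique, possibly infinite, expansion $\psi=\sum_\lambda c_\lambda G_\lambda$ with $c_\lambda\in R$. Each $c_\lambda$ is an $R$-linear function of finitely many coefficients of $\psi$.

**Definition.** Let $\mathcal C_m$ be the set of $\psi\in\mathcal A_m$ for which every $c_\lambda$ lies in $R_+$. In particular $\mathcal C_0=R_+$.

The set $\mathcal C_m$ is closed under $R_+$-linear combinations and limits. Since $z_1\cdots z_mG_\lambda=G_{\lambda+(1,\dots,1)}$, uniqueness of the expansion gives a cancellation rule:
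$$\psi\in\mathcal A_m\ \text{ and }\ z_1\cdots z_m\psi\in\mathcal C_m\quad\Longrightarrow\quad\psi\in\mathcal C_m.\tag{4}$$

Let $\Pi$ be the set of finite $R_+$-linear combinations of $1$ and the series $\varphi_\theta$ with $\theta\in\Theta$. It contains $z$, $\sigma$ and $v$. The key lemma says that each factor of $G_\lambda$ may be multiplied by its own element of $\Pi$.

**Lemma 4.** *If $\lambda\in\Lambda_m$ and $\pi_0,\dots,\pi_{m-1}\in\Pi$, then $\bigwedge_i\sigma^iz^{\lambda_i}\pi_i\in\mathcal C_m$.*

*Proof.* By multilinearity we may assume that $\pi_i=\varphi_{\theta_i}$ for $i$ in some set $S$, and $\pi_i=1$ otherwise. Call such a wedge *elementary of weight* $d=|S|+\sum_i\lambda_i$. It has no terms of degree less than $d$.

If $S$ is empty, the wedge is $G_\lambda$. Otherwise let $i=\max S$ and $\theta=\theta_i$.

*Case 1: $i=m-1$ or $\lambda_i<\lambda_{i+1}$.* Increasing $\lambda_i$ by one keeps $\lambda$ in $\Lambda_m$. Substitute $\varphi_\theta=z+\theta z\varphi_\theta$ in factor $i$. This gives an elementary wedge of weight $d$ with smaller $S$, plus $\theta$ times an elementary wedge of weight $d+1$.

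*Case 2: $\lambda_i=\lambda_{i+1}$.* Subtract factor $i$ from factor $i+1$. By (2), the latter becomes
$$\sigma^iz^{\lambda_i}(\sigma-\varphi_\theta)=(B-\theta)\,\sigma^{i+1}z^{\lambda_{i+1}}\varphi_\theta .$$
So the wedge is $B-\theta$ times an elementary wedge of weight $d+1$.

By induction on $|S|$, every elementary wedge of weight $d$ is a finite $R_+$-combination of basis elements $G_\mu$ and elementary wedges of weight $d+1$. Iterating, it agrees with an element of $\mathcal C_m$ to arbitrarily high degree. It therefore lies in $\mathcal C_m$. ∎

Let $K$ be a differential operator with coefficients in $R[[z]]$. We regard a series as a multiplication operator. Let $K^{(m)}$ act on $\mathcal A_m$ by applying $K$ in every variable, so that
$$K^{(m)}(f_0\wedge\dots\wedge f_{m-1})=Kf_0\wedge\dots\wedge Kf_{m-1}.$$
Call $K$ **admissible** if $K^{(m)}\mathcal C_m\subseteq\mathcal C_m$ for all $m$.

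By continuity it suffices to check admissibility on the $G_\lambda$. Products of admissible operators are admissible. Every element of $\Pi$ is admissible by Lemma 4. By (4), $K$ is admissible whenever $zK$ is.

**Lemma 5.** *For $\theta_0,\theta_1\in\Theta$ put*
$$\ell_{\theta_0,\theta_1}(z)=\int_0^z\frac{d\zeta}{(1-\theta_0\zeta)(1-\theta_1\zeta)} .$$
*Then $\exp(a\,\ell_{\theta_0,\theta_1})$ is admissible for every $a\in R_+$.*

*Proof.* Let $\theta\in\Theta$. The product $\bigl(\sum_j\varphi_\theta(z_j)\bigr)G_\lambda$ is the sum of the $m$ wedges obtained by multiplying one factor of $G_\lambda$ by $\varphi_\theta$. It lies in $\mathcal C_m$ by Lemma 4.

For real $t\in[0,1]$, the element $\theta(t)=(1-t)\theta_0+t\theta_1$ lies in $\Theta$. Comparing derivatives in $z$ shows that
$$\ell:=\ell_{\theta_0,\theta_1}=\int_0^1\varphi_{\theta(t)}\,dt .$$
The coefficient of each $G_\mu$ in $\bigl(\sum_j\varphi_{\theta(t)}(z_j)\bigr)G_\lambda$ is a polynomial in $t$ with values in $R_+$ on $[0,1]$. Integrating, we see that multiplication by $\sum_j\ell(z_j)$ preserves $\mathcal C_m$. Hence so does multiplication by
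$$\prod_je^{a\ell(z_j)}=\sum_{k\ge0}\frac{a^k}{k!}\Bigl(\sum_j\ell(z_j)\Bigr)^k .\qquad∎$$

The idea of reducing to the term linear in $a$ is taken from [2].

**Lemma 6.** *If $c_1,\dots,c_s\in R_+$ and $\theta_1,\dots,\theta_s\in\Theta$, then $L=\partial+\sum_j c_j/(1-\theta_jz)$ is admissible.*

*Proof.* By (3),
$$zL(\sigma^iz^l)=\sigma^iz^l\Bigl(i+l+iB\sigma+\sum_jc_j\varphi_{\theta_j}\Bigr).$$
The last factor lies in $\Pi$. So $zL$ is admissible by Lemma 4, and therefore $L$ is too. ∎

**Lemma 7.** *If $b,c,c'\in R_+$, then $M=(1+bz)(\partial+c'v)+c$ is admissible.*

*Proof.* Put $g=1+bz$. By (3),
$$zM(\sigma^iz^l)=\sigma^iz^l\bigl((i+l)\,g+(iB+c')\,g\sigma+c\,z\bigr).$$
It therefore suffices to show that $\bigwedge_i\sigma^iz^{\lambda_i}\rho_i\in\mathcal C_m$ whenever each $\rho_i$ has one of the three types $g$, $g\sigma$, $z$. We use the identity
$$g\sigma=z\bigl(1+(B+b)\sigma\bigr).\tag{5}$$

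Call $i$ *bad* if $\lambda_i=\lambda_{i+1}$, $\rho_{i+1}$ has type $g$, and $\rho_i$ does not. Suppose that $i$ is bad.

- If $\rho_i=g\sigma$, then factors $i$ and $i+1$ are equal and the wedge vanishes.
- If $\rho_i=z$, subtract factor $i$ from factor $i+1$. By (5), this changes $\rho_{i+1}$ to type $z$ and produces the scalar $B+b\in R_+$.

The second operation lowers the number of factors of type $g$. So we may assume that no index is bad.

Put $\mu_i=\lambda_i$ if $\rho_i$ has type $g$, and $\mu_i=\lambda_i+1$ otherwise. Since no index is bad, $\mu\in\Lambda_m$. By (5), factor $i$ equals $\sigma^iz^{\mu_i}\pi_i$, where $\pi_i$ is one of $g$, $1+(B+b)\sigma$, $1$. All three lie in $\Pi$, so Lemma 4 applies. ∎

## 3. A criterion for Hankel-total positivity

For $\psi\in\mathcal A_m$ define
$$1\wedge\psi=\sum_{j=1}^{m+1}(-1)^{j-1}\psi(z_1,\dots,\widehat{z_j},\dots,z_{m+1}).$$
This agrees with the wedge notation above.

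**Lemma 8.** *Let $\psi\in\mathcal C_m$.*

(a) *We have $1\wedge v^{(m)}\psi\in\mathcal C_{m+1}$.*

(b) *If $m\ge1$, then $\psi(0,z_2,\dots,z_m)\in\mathcal C_{m-1}$.*

*Proof.* We may take $\psi=G_\lambda$.

(a) Since $zv=\sigma$,
$$z_1\cdots z_{m+1}\bigl(1\wedge v^{(m)}G_\lambda\bigr)=z\wedge\sigma z^{\lambda_0}\wedge\dots\wedge\sigma^mz^{\lambda_{m-1}} .$$
Apply Lemma 4 to the sequence $(0,\lambda_0,\dots,\lambda_{m-1})$, with $\pi_0=z$ and all other $\pi_i=1$. Then apply (4).

(b) Every factor of $G_\lambda$ with $i\ge1$ vanishes at $0$. So the result is $0$ if $\lambda_0>0$, and is $\sigma^{(m-1)}G_{(\lambda_1,\dots,\lambda_{m-1})}$ if $\lambda_0=0$. The latter lies in $\mathcal C_{m-1}$ because $\sigma$ is admissible. ∎

**Proposition 9.** *Let $K$ be admissible and put $D=vK$. Then the sequence $p_n=(D^n1)(0)$ is coefficientwise Hankel-TP.*

*Proof.* The operator $D$ is admissible because $v\in\Pi$. We first show, by induction on $m$, that
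$$\psi=D^{n_0}1\wedge\dots\wedge D^{n_{m-1}}1\in\mathcal C_m\qquad(0\le n_0<\dots<n_{m-1}).$$
The empty wedge is $1\in\mathcal C_0$. For $m\ge1$, the induction hypothesis gives $\chi=\bigwedge_{i\ge1}D^{n_i-n_0-1}1\in\mathcal C_{m-1}$. Then
$$\psi=(D^{n_0})^{(m)}\bigl(1\wedge v^{(m-1)}K^{(m-1)}\chi\bigr)$$
lies in $\mathcal C_m$ by Lemma 8(a).

Now let $0\le k_1<\dots<k_m$. Apply $D^{k_1}$ to $\psi$ in all variables and set $z_1=0$. Then apply $D^{k_2-k_1}$ in all remaining variables and set $z_2=0$, and continue in this way. By admissibility and Lemma 8(b), the final result lies in $\mathcal C_0=R_+$.

In total we have applied $D^{k_j}$ in the variable $z_j$ before setting it to zero. So the result is $\det(p_{n_i+k_j})$, which is an arbitrary Hankel minor. ∎

## 4. Proofs of Theorems 1 and 2

The polynomial $P_n(x)$ is obtained from $P_n(1)$ by multiplying $\alpha',\beta',\gamma'$ by $x$. In Theorem 1 this amounts to multiplying $a',\beta',c'$ by $x$. In Theorem 2 it amounts to multiplying $a',\beta',\gamma'$ by $x$. So it suffices to treat $x=1$.

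Suppose that $\delta=d(z)\partial$ is a derivation of $R[[z]]$, and that $w,\ell_0,\ell_1\in R[[z]]$ satisfy
$$\delta w=w(\beta+\beta'w),\quad\delta\ell_0=1,\quad\delta\ell_1=w,\qquad w(0)=1,\quad\ell_0(0)=\ell_1(0)=0.\tag{6}$$
Put
$$u=\exp(\alpha\ell_0+\alpha'\ell_1),\qquad F=\exp(\gamma\ell_0+\gamma'\ell_1).$$
Then
$$u\,\delta(Fu^nw^k)=Fu^{n+1}\bigl((\alpha n+\beta k+\gamma)w^k+(\alpha'n+\beta'k+\gamma')w^{k+1}\bigr).$$
By (1) and induction, $(u\delta)^nF=Fu^nP_n(w)$. Hence
$$P_n(1)=(D^n1)(0),\qquad\text{where } D=F^{-1}\circ u\delta\circ F=u\,(\delta+\gamma+\gamma'w).\tag{7}$$
It remains to choose the data in (6) so that Proposition 9 applies.

**Proof of Theorem 1.** Take $B=\beta+\beta'$, so that $0,\beta,B\in\Theta$. Put
$$\delta=(1-\beta z)\partial,\qquad w=v,\qquad\ell_0=\ell_{0,\beta},\qquad\ell_1=\ell_{\beta,B}.$$
Then $\delta\ell_0=1$, $\delta\ell_1=v$, and $\delta v=B(1-\beta z)v^2=v(\beta+\beta'v)$. So (6) holds. Comparing logarithmic derivatives gives
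$$e^{\beta\ell_0}=\frac1{1-\beta z},\qquad e^{\beta\ell_0+\beta'\ell_1}=v .$$

The series $U=\exp(a\ell_0+a'\ell_1)$ and $E=\exp(c'\ell_1)$ are admissible by Lemma 5. With the parameters of the theorem,
$$u\delta=vUE\,\partial,\qquad F=E\,e^{c\ell_0}\,v^r,$$
where $v^r=\exp(r\log v)$. Therefore
$$D=vU\circ\Bigl(\partial+\frac{c}{1-\beta z}+\frac{rB}{1-Bz}\Bigr)\circ E .$$
The middle operator is admissible by Lemma 6. Thus $D=vK$ with $K$ admissible, and the theorem follows from (7) and Proposition 9. ∎

**Proof of Theorem 2.** Take $B=\beta'$ and put
$$\delta=(1+\beta z)\partial,\qquad w=(1+\beta z)v,\qquad\ell_0=\int_0^z\frac{d\zeta}{1+\beta\zeta},\qquad\ell_1=\ell_{0,B}.$$
Then $\delta\ell_0=1$, $\delta\ell_1=w$, and $\delta w/w=\beta+\beta'(1+\beta z)v=\beta+\beta'w$. So (6) holds. Since $e^{\beta'\ell_1}=v$, formula (7) gives
$$D=v\,e^{\alpha\ell_0}\,e^{a'\ell_1}\bigl((1+\beta z)(\partial+\gamma'v)+\gamma\bigr).$$

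The last two factors are admissible by Lemmas 5 and 7. In case (a), $e^{\alpha\ell_0}=(1+\beta z)^p$ is a product of elements of $\Pi$. In case (b), $e^{\alpha\ell_0}=\exp(\alpha\,\ell_{0,0})$ is admissible by Lemma 5. Proposition 9 applies in both cases. ∎

Specializing Theorem 1 gives positivity in $x$ on a region of real parameters with nonempty interior.

**Corollary 10.** *Let the six parameters be nonnegative real numbers with $\beta>0$ and*
$$\alpha\ge2\beta,\qquad\alpha'\ge\beta',\qquad\gamma'\le\alpha'-\beta'+\gamma\beta'/\beta .$$
*Then $(P_n(x))$ is coefficientwise Hankel-TP in $x$.*

*Proof.* Take $r=\min(\gamma/\beta,\gamma'/\beta')$, or $r=0$ if $\beta'=0$. The resulting values of $a,a',c,c'$ are nonnegative. ∎

## 5. Proof of Theorem 3

Call $g=\sum_n g^{(n)}(0)\,t^n/n!\in\mathbb R[[t]]$ a *Stieltjes series* if $(g^{(n)}(0))_{n\ge0}$ is a Stieltjes moment sequence. Write $\int g$ for the formal antiderivative with constant term zero.

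The next lemma is due to Zhu [12], who proved it with identities for Poisson processes. We give a direct algebraic proof.

**Lemma 11** (Zhu). *Let $g_1,g_2$ be Stieltjes series, and define $M_n\in\mathbb R[y_1,y_2]$ by*
$$\sum_n M_n\frac{t^n}{n!}=\exp\Bigl(y_1\!\int\! g_1+y_2\!\int\! g_2\Bigr).$$
*Then $(M_n)$ is coefficientwise Hankel-TP.*

*Proof.* Let $\nu_l$ be a measure on $[0,\infty)$ representing $g_l$. Then, coefficientwise in $t$,
$$\int g_l=\int_0^\infty\frac{e^{st}-1}{s}\,d\nu_l(s).$$
On $\mathbb R[X_1,\dots,X_m]$ let $S_{i,s}$ be the shift $X_i\mapsto X_i+s$. Put $\nabla_{i,s}=(S_{i,s}-1)/s$, read as $\partial/\partial X_i$ at $s=0$. Define
$$N_s=\sum_i\nabla_{i,s},\qquad \mathcal L=\sum_{l=1}^2y_l\int N_s\,d\nu_l(s).$$

The functional $f\mapsto(e^{\mathcal L}f)(0)$ sends $\prod_jX_j^{n_j}$ to $\prod_jM_{n_j}$. Expanding the determinants gives
$$m!\,\det(M_{n_i+k_j})=\Bigl(e^{\mathcal L}\bigl[\det(X_j^{n_i})\det(X_j^{k_i})\bigr]\Bigr)(0)=\bigl(e^{\mathcal L}[\Delta^2f_0]\bigr)(0).\tag{8}$$
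Here $\Delta$ is the Vandermonde determinant. The polynomial $f_0$ is a product of two Schur polynomials, so it has nonnegative coefficients.

Let $\mathcal H$ be the space of real polynomials annihilated by every $N_s$. It is stable under all $S_{i,s}$ and $\nabla_{i,s}$, since all these operators commute. It contains $\Delta$, because $N_s\Delta$ is alternating and has smaller degree than $\Delta$.

For any polynomials $h$ and $f$,
$$\nabla_{i,s}(h^2f)=(S_{i,s}h)^2\,\nabla_{i,s}f+s\,(\nabla_{i,s}h)^2f+2hf\,\nabla_{i,s}h .$$
If $h\in\mathcal H$, the last terms cancel when summed over $i$. So for $s\ge0$, the operator $N_s$ preserves the set of finite sums of terms $h^2f$, where $h\in\mathcal H$ and $f$ has nonnegative coefficients. Every such sum is nonnegative at the origin. Thus
$$\bigl(N_{s_1}\cdots N_{s_d}[\Delta^2f_0]\bigr)(0)\ge0\qquad(s_1,\dots,s_d\ge0).$$
Each coefficient of (8) is a positive multiple of an integral of such quantities against a product of the measures $\nu_l$. ∎

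**Proof of Theorem 3.** *(1) implies (2).* Fix $x\ge0$ and consider the equations
$$g_1=\exp\Bigl(\alpha\!\int\! g_1+\alpha'\!\int\! g_2\Bigr),\qquad g_2=x\exp\Bigl((\alpha+\beta)\!\int\! g_1+(\alpha'+\beta')\!\int\! g_2\Bigr).\tag{9}$$
The coefficient of $t^n$ on each right side depends only on coefficients of $g_1,g_2$ of degree less than $n$. So if we iterate the right sides starting from $(0,0)$, every coefficient is eventually constant, and the limit solves (9).

By Lemma 11 and condition (1), every iterate is a pair of Stieltjes series. A Hankel minor involves only finitely many coefficients, so the limit $(g_1,g_2)$ is also a pair of Stieltjes series.

Put $\Phi=\exp(\gamma\int g_1+\gamma'\int g_2)$. By (9),
$$\frac{d}{dt}\bigl(\Phi g_1^{n-k}g_2^k\bigr)=\Phi g_1^{n-k}g_2^k\bigl((\alpha n+\beta k+\gamma)g_1+(\alpha'n+\beta'k+\gamma')g_2\bigr).$$
The recurrence then gives $\Phi^{(n)}=\Phi\sum_kT(n,k)g_1^{n-k}g_2^k$, so $\Phi^{(n)}(0)=P_n(x)$. Now apply Lemma 11 with $(y_1,y_2)=(\gamma,\gamma')$.

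*(2) implies (3), and (3) implies (4).* Both follow from the equivalence of numerical Hankel-total positivity with the Stieltjes moment property.

*(4) implies (1).* Direct computation gives
$$P_0P_2-P_1^2=\gamma(\alpha+\alpha'x)+\gamma'x\bigl(\alpha+\beta+(\alpha'+\beta')x\bigr).$$
Take $(\gamma,\gamma')=(1,0)$ and $(0,1)$, and in each case let $x\to0$ and $x\to\infty$. ∎

## 6. Remarks

**Beyond the GKP recurrence.** Let $A=vU$ with $U$ an admissible series, and let $Z(t)$ solve $Z'=A(Z)$, $Z(0)=0$. Proposition 9 with $D=A(\partial+y)$ shows that the polynomials $n!\,[t^n]\,e^{yZ(t)}$ are coefficientwise Hankel-TP. These are specializations of the generic Lah polynomials of Pétréolle and Sokal [5], whose criterion assumes that the Toeplitz matrix of $A$ is totally positive. Proposition 9 also covers $A=(1-z)^{-1-q}$, coefficientwise in $q$ and $y$, where that assumption fails.

**Why the method needs a shift.** The proof of Proposition 9 still works if a different admissible operator is used at each step. Without a shift, the corresponding statement for the GKP operators is false. Take $\alpha'=\beta'=0$ and
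$$D_j=e^{\alpha_j\tau}\Bigl(\frac{d}{d\tau}+\gamma+\gamma'e^{\beta\tau}\Bigr).$$
In the Wronskian of $1,\ D_11,\ D_1D_21$ at $\tau=0$, the coefficient of $\gamma^2\gamma'\beta^2$ is $\alpha_1-\alpha_2$. When $\alpha_1=\alpha_2$, this Wronskian is the leading $3\times3$ Hankel determinant of $(P_n(1))$, and the negative term cancels exactly. A proof of the unshifted conjecture must therefore use a relation between successive steps.
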